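\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ghat}{\hat{\mathfrak{g}}_{\mathcal{D}}}
\newcommand{\XD}{X_{\mathcal{D}}}
\newcommand{\ZD}{Z_{\mathcal{D}}}
\newcommand{\zD}{\mathfrak{z}_{\mathcal{D}}}
\newcommand{\SD}{\Sigma_{\mathcal{D}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Gelfand-Zeitlin fields and interpolation]
{Algebraic Integrability of Gelfand-Zeitlin Fields by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
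We give a short proof of the theorem of Colarusso and Evens that the
Gelfand-Zeitlin vector fields integrate to a free algebraic group action on
a smooth, irreducible cover of each stratum of the strongly regular set of
$\mathfrak{gl}(n,\C)$. We obtain the action by polynomial interpolation. Its
freeness, its orbits, and the irreducibility of the cover are then read off
from the equation $uv=-q$ in the ring $\C[t]/(p)$. The proof uses only linear
algebra and textbook facts about morphisms of varieties.
\end{abstract}

\maketitle

\section{Introduction}

Kostant and Wallach \cite{KW1,KW2} introduced the Gelfand-Zeitlin integrable
system on $\fg=\mathfrak{gl}(n,\C)$. Its flows are complete but
transcendental. On a finite cover of a dense open subset of $\fg$, they
showed that the flows come from an algebraic torus action. Colarusso and
Evens \cite{CE1} extended this to all strongly regular elements, one stratum
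at a time. The aim of this paper is to prove their theorem directly from the
definitions.

To state it, let $\fg_i\cong\mathfrak{gl}(i,\C)$ be the upper left corner of
$\fg$, let $G_i\cong GL(i,\C)$ be its group, and write $x_i\in\fg_i$ for the
$i\times i$ cutoff of $x\in\fg$. Put $f_{i,j}(x)=\Tr(x_i^j)$ for
$1\le j\le i\le n$. The Hamiltonian vector fields of these functions span a
Lie algebra $\fa$. The \emph{strongly regular set} $\fg_{sreg}$ is the open
set on which the $df_{i,j}$ are linearly independent.

For each $i\le n$, fix a partition $i=n_{i,1}+\dots+n_{i,r_i}$. Let
$e^i\in\fg_i$ be the nilpotent Jordan matrix with these block sizes. Let
$\fz_i$ be the space of diagonal matrices that are scalar on each block, and
let $\fz_{i,gen}$ be the subset where the $r_i$ scalars are distinct. The
sets $D_i=\Ad(G_i)(\fz_{i,gen}+e^i)$ are the regular decomposition classes,
and $\cD=(D_1,\dots,D_n)$ is called \emph{regular decomposition data}. Set
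$\zD=\prod_{i=1}^n\fz_{i,gen}$ and
\begin{align*}
\XD&=\{x\in\fg_{sreg}: x_i\in D_i\text{ for all }i\},\\
\ghat&=\{(x,z)\in\XD\times\zD: x_i\in\Ad(G_i)(z_i+e^i)\text{ for all }i\},
\end{align*}
with projections $\mu:\ghat\to\XD$ and $\kappa:\ghat\to\zD$. Let $\SD$ be the
product of symmetric groups that permutes, in each $z_i$, the scalars of
blocks of equal size. Finally, let $Z_i$ be the centralizer of $\fz_i+e^i$ in
$G_i$, and let $\ZD=Z_1\times\dots\times Z_{n-1}$.

The next two statements are Theorems 1.1 and 1.2 of \cite{CE1}. We give the
second in the detailed form established in Sections 5.3 and 5.4 of that
paper.

\begin{thm}[Theorems \ref{thm:cover} and \ref{thm:irr}]\label{thm:A}
The varieties $\ghat$ and $\XD$ are smooth and irreducible of dimension
$\dim\zD+\binom n2$, and $\mu$ is a $\SD$-covering.
\end{thm}

\begin{thm}[Theorems \ref{thm:lift} and \ref{thm:orbits}]\label{thm:B}
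The connected abelian group $\ZD$ acts freely and algebraically on $\ghat$,
preserving the fibers of $\kappa$, with the following properties.

\noindent (1) The vector fields in $\fa$ lift to $\ghat$. On every fiber of
$\kappa$, their lifts are exactly the fundamental vector fields of the
action.

\noindent (2) The orbits in $\kappa^{-1}(z)$ are its irreducible components.
There are $2^{j_1+\dots+j_{n-1}}$ of them, where $j_i$ is the number of
distinct eigenvalues shared by $z_i$ and $z_{i+1}$.
\end{thm}

In \cite{CE1}, the cover is built from the general theory of decomposition
classes and embedded in a Poisson variety obtained by reduction from
cotangent bundles. Two families of Hamiltonians, attached to the semisimple
and nilpotent parts of the $x_i$, are then constructed and integrated
separately. Part (2) and irreducibility depend in addition on the description
of the strongly regular orbits in \cite{KW1} and their classification in
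\cite{Col}. The later survey \cite{CE2} refers to the same argument, and we
know of no other.

Our starting point is that the algebra $R_i=\C[z_i+e^i]$ does not depend on
$z_i\in\fz_{i,gen}$, and that $Z_i$ is its group of units. To make $k\in Z_i$
act on $(x,z)$, we write $k$ as a polynomial in $z_i+e^i$, evaluate the same
polynomial at $x_i$, and conjugate $x$ by the result. This is algebraic by
Cramer's rule, and its derivative gives the Gelfand-Zeitlin fields at once.
No Poisson reduction is involved, and there is no need to separate semisimple
from nilpotent parts. One lemma on bordered matrices then gives both freeness
and the orbit count, so we assume no theorem from
\cite{CE1,Col,KW1,KW2}.

Several ingredients have earlier sources. The action itself is the one in
\cite{CE1}, defined on single fibers in \cite{Col}. From \cite{CE1} we also
keep the calculation that its factors commute, the use of base change for
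smoothness, and the use of generic fibers of $\kappa$ for irreducibility. The
canonical identification of the centralizers of conjugate regular elements is
the idea behind the group scheme of regular centralizers (see \cite{Ngo}).
Lemma \ref{lem:sreg} is a sharpening of \cite[Theorem 2.14]{KW1} due to
Colarusso and Evens \cite{CE3}, who derive it from results on spherical
varieties; we prove it with a rank one matrix. The orbit count is due to
Colarusso \cite{Col} and to Bielawski and Pidstrygach \cite{BP}. Lemma
\ref{lem:border} is a coordinate-free form of their computations with
bordered Jordan matrices. Shomron and Parlett \cite{SP} study the same
bordering problem with cyclic vectors, and obtain the equation $uv=-q$,
differently normalized, for a diagonal corner.

Section \ref{sec:linear} contains the two lemmas from linear algebra. In
Section \ref{sec:cover}, we show that $\mu$ is a covering of smooth
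varieties. In Section \ref{sec:action}, we construct the action and finish
the proofs of both theorems.

We work over $\C$ with the Zariski topology. For a finite group $\Sigma$, a
$\Sigma$-covering is the quotient map of a free $\Sigma$-action; it is finite
and \'etale. We use the facts that a submersion of smooth varieties is a
smooth morphism, and that smooth morphisms are open and stable under base
change (\cite{Ha}, Section III.10 and Exercise III.9.1). We also use the fact
that a finite injective morphism with injective differentials is a closed
embedding (\cite{Har}, Theorem 14.9).

\section{Notation and results from linear algebra}\label{sec:linear}

\subsection{Cutoffs and regular matrices}

We treat $w\in\fg_i$ as an $i\times i$ matrix when forming its characteristic
polynomial $\chi(w)$ and the unital algebra $\C[w]\subset\fg_i$. Elements of
$\fg_i$ are extended to $n\times n$ matrices by zero, and elements of $G_i$
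by the identity. Block multiplication gives
\begin{equation}\label{eq:cut}
(\Ad(h)x)_m=\Ad(h)x_m,\qquad [a,x]_m=[a,x_m]
\qquad(h\in G_m,\ a\in\fg_m).
\end{equation}

A matrix $w\in\fg_i$ is \emph{regular} if $1,w,\dots,w^{i-1}$ are linearly
independent. It is equivalent that $w$ have a cyclic vector, or that all its
eigenspaces be lines. In that case the centralizer of $w$ in $\fg_i$ is
$\C[w]\cong\C[t]/(\chi(w))$. Regular matrices with the same characteristic
polynomial are conjugate.

The gradient of $f_{i,j}$ for the trace form is $jx_i^{j-1}$. The Hamiltonian
field of a function $f$ is $\xi_f(x)=[\nabla f(x),x]$, up to a sign
convention that does not affect $\fa$. Thus $\fa$ is spanned by the fields
\begin{equation}\label{eq:xi}
\xi_{i,j}(x)=[jx_i^{j-1},x],\qquad 1\le j\le i\le n-1.
\end{equation}

\subsection{Strongly regular elements}

\begin{lem}\label{lem:sreg}
An element $x\in\fg$ is strongly regular if and only if, for every $i<n$, no
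nonzero element of $\fg_i$ commutes with $x_{i+1}$. In that case all the
$x_i$ are regular.
\end{lem}

\begin{proof}
By the formula for the gradients, $x$ is strongly regular exactly when all
the $x_i$ are regular and the sum $\C[x_1]+\dots+\C[x_n]$ is direct. Suppose
this holds and $a\in\fg_i$ commutes with $x_{i+1}$. Then $a$ commutes with
$x_i$ by \eqref{eq:cut}, so $a\in\C[x_i]\cap\C[x_{i+1}]=0$.

Conversely, assume the condition of the lemma. If $x_{i+1}$ is not regular,
then for some $\lambda$ the left and right kernels of $x_{i+1}-\lambda$ have
dimension at least two. Choose in them a nonzero row $c$ and a nonzero column
$b$, each with last entry zero. Then $bc$ is a nonzero element of $\fg_i$
commuting with $x_{i+1}$, a contradiction. As $x_1$ is always regular, all
the cutoffs are regular. Now suppose $a_i+\dots+a_n=0$, with $i<n$ and
$a_m\in\C[x_m]$. For $m>i$ we have $[a_m,x]_m=[a_m,x_m]=0$, and hence
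$[a_m,x]_{i+1}=0$. Therefore $[a_i,x_{i+1}]=[a_i,x]_{i+1}=0$, and $a_i=0$.
So the sum is direct.
\end{proof}

\subsection{Bordered matrices}

Let $w\in\fg_m$ be regular, let $p=\chi(w)$, and let $q$ be a monic
polynomial of degree $m+1$. Denote by $S(w,q)$ the set of $x\in\fg_{m+1}$
with $x_m=w$ and $\chi(x)=q$ that commute with no nonzero element of $\fg_m$.

\begin{lem}\label{lem:border}
The group $\C[w]^\times\subset G_m$ acts freely on $S(w,q)$ by conjugation.
It has $2^j$ orbits, where $j$ is the number of distinct common roots of $p$
and $q$.
\end{lem}

\begin{proof}
Let $R=\C[w]=\C[t]/(p)$. Choose a cyclic column $b$ for $w$, and let $c$ be
the row with $cw^{m-1}b=1$ and $cw^lb=0$ for $0\le l<m-1$. The matrix
$(cw^{k+l}b)_{0\le k,l<m}$ has ones on the antidiagonal and zeros above it,
so the row $c$ is cyclic too. Hence every $x\in\fg_{m+1}$ with $x_m=w$ has a
unique expression
\[
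x=\begin{pmatrix}w&ub\\ cv&d\end{pmatrix},\qquad u,v\in R,\quad d\in\C.
\]
Conjugation by $k\in R^\times$ sends $(u,v,d)$ to $(ku,k^{-1}v,d)$. An
element $a\in\fg_m$ commutes with $x$ if and only if $a\in R$ and $au=av=0$.

The adjugate $Q$ of $t-w$ is the value at $s=w$ of $(p(t)-p(s))/(t-s)$, a
polynomial that is monic of degree $m-1$ in each of $s$ and $t$. In
particular $cQb=1$. Also $wQ\equiv tQ$ modulo $p(t)$. Thus in the expansion
\[
\chi(x)=(t-d)\,p(t)-c\,v\,Q\,u\,b,
\]
the term $cvQub$ is the polynomial of degree less than $m$ that represents
$uv\in R$. So $\chi(x)=q$ if and only if $t-d$ is the quotient of $q$ on
division by $p$, and $uv=-q$ in $R$. We conclude that
\[
S(w,q)\cong\{(u,v)\in R^2:\ uv=-q,\text{ and no nonzero $a\in R$ has }
au=av=0\}.
\]

This set and the group $R^\times$ split as products over the local factors of
$R$. We may therefore replace $R$ by one factor $\C[t]/(t-\lambda)^l$. There
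the nonzero element $(t-\lambda)^{l-1}$ kills every nonunit, so the second
condition says that $u$ or $v$ is a unit. Hence the action is free, and the
set is the union of the orbits of $(1,-q)$ and $(-q,1)$. These two orbits
coincide exactly when $q$ is a unit, that is, when $q(\lambda)\ne0$.
\end{proof}

\section{Decomposition towers and their covers}\label{sec:cover}

Let $\cP\cong\C^{\binom{n+1}2}$ be the space of tuples $(p_1,\dots,p_n)$ with
$p_i$ monic of degree $i$. By Newton's identities and the definition of
strong regularity, the map
\[
\Phi:\fg_{sreg}\to\cP,\qquad \Phi(x)=(\chi(x_1),\dots,\chi(x_n)),
\]
is a submersion. It is therefore smooth of relative dimension
$n^2-\binom{n+1}2=\binom n2$. Write $\lambda_{i,1},\dots,\lambda_{i,r_i}$ for
the scalars of $z_i\in\fz_i$, and define $\pi:\prod_i\fz_i\to\cP$ by
\[
\pi_i(z)=\chi(z_i)=\prod_\alpha(t-\lambda_{i,\alpha})^{n_{i,\alpha}}.
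\]

\begin{lem}\label{lem:base}
The set $B=\pi(\zD)$ is a smooth locally closed subvariety of $\cP$, and
$\pi:\zD\to B$ is a $\SD$-covering.
\end{lem}

\begin{proof}
The morphism $\pi$ is finite, since each coordinate $\lambda_{i,\alpha}$ is a
root of the monic polynomial $\pi_i(z)$. So the complement of $\zD$ has
closed image $C$. A point $z$ lies in $\zD$ exactly when each $\pi_i(z)$ has
$r_i$ distinct roots. Hence $\zD=\pi^{-1}(\cP\setminus C)$, and
$\zD\to\cP\setminus C$ is finite. Its nonempty fibers are the orbits of
$\SD$, which acts freely. Its differential is injective, because
\[
\frac{d\pi_i}{\pi_i}
=-\sum_\alpha\frac{n_{i,\alpha}\,d\lambda_{i,\alpha}}{t-\lambda_{i,\alpha}}
\]
and the poles are distinct. Thus the induced map from the smooth variety
$\zD/\SD$ to $\cP\setminus C$ is a closed embedding.
\end{proof}

\begin{thm}\label{thm:cover}
The morphism $\mu$ is a $\SD$-covering, the morphism $\kappa$ is smooth, and
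$\XD$ and $\ghat$ are smooth of pure dimension $\dim\zD+\binom n2$.
\end{thm}

\begin{proof}
For $x\in\fg_{sreg}$ and $z\in\zD$, both $x_i$ and $z_i+e^i$ are regular.
They are therefore conjugate if and only if $\chi(x_i)=\chi(z_i)$. Hence
\begin{equation}\label{eq:fp}
\XD=\Phi^{-1}(B),\qquad
\ghat=\{(x,z)\in\fg_{sreg}\times\zD:\Phi(x)=\pi(z)\}.
\end{equation}
So $\XD\to B$ and $\kappa$ are base changes of $\Phi$, and $\mu$ is a base
change of $\zD\to B$. Now apply Lemma \ref{lem:base}.
\end{proof}

\section{Interpolation and algebraic integrability}\label{sec:action}

Throughout this section, $y=(x,z)$ is a point of $\ghat$, and
$J_i(z)=z_i+e^i$.

\subsection{The action of $\ZD$ on $\ghat$}

Let $R_i\subset\fg_i$ be the algebra of block diagonal matrices in which each
block is a polynomial in the corresponding block of $e^i$. It is commutative
of dimension $i$ and contains $\fz_i+e^i$. For every $z\in\zD$ the matrix
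$J_i(z)$ is regular, so $1,J_i(z),\dots,J_i(z)^{i-1}$ is a basis of $R_i$,
and $R_i$ is the centralizer of $J_i(z)$. It follows that $Z_i=R_i^\times$.
This group is abelian, and since it is open in $R_i$, it is connected with
Lie algebra $R_i$.

Expand $a\in R_i$ in this basis, and substitute $x_i$ for $J_i(z)$:
\begin{equation}\label{eq:rho}
a=\sum_{j=1}^i c_j(a,z)\,J_i(z)^{j-1},\qquad
\rho_i^y(a):=\sum_{j=1}^i c_j(a,z)\,x_i^{j-1}.
\end{equation}
By Cramer's rule, the $c_j$ are regular functions on $R_i\times\zD$, so
$(a,y)\mapsto\rho_i^y(a)$ is a morphism. Since $J_i(z)$ and $x_i$ have the
same minimal polynomial, $\rho_i^y$ is the algebra isomorphism
$R_i\to\C[x_i]$ taking $J_i(z)$ to $x_i$. In particular, it maps $Z_i$
isomorphically onto $\C[x_i]^\times\subset G_i$.

\begin{prop}\label{prop:action}
The formula
\begin{equation}\label{eq:action}
(k_1,\dots,k_{n-1})\cdot y=
\bigl(\Ad\bigl(\rho_1^y(k_1)\cdots\rho_{n-1}^y(k_{n-1})\bigr)x,\ z\bigr)
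\end{equation}
defines an algebraic action of $\ZD$ on $\ghat$ that preserves the fibers of
$\kappa$.
\end{prop}

\begin{proof}
For a single $k\in Z_i$, put $h=\rho_i^y(k)$, $x'=\Ad(h)x$, and
$k\cdot y=(x',z)$. Since $h$ commutes with $x_i$, Equation \eqref{eq:cut}
gives
\begin{equation}\label{eq:newcut}
x'_m=x_m\quad(m\le i),\qquad x'_m=\Ad(h)x_m\quad(m\ge i).
\end{equation}
So $\chi(x'_m)=\chi(x_m)$ for all $m$. As $\Ad(h)$ preserves $\fg_m$ for
$m\ge i$, the condition of Lemma \ref{lem:sreg} passes from $x$ to $x'$. Thus
$k\cdot y\in\ghat$ by \eqref{eq:fp}.

Now let $l\in Z_m$ with $m\ge i$, and put $h'=\rho_m^y(l)$. By
\eqref{eq:rho} and \eqref{eq:newcut}, we have $\rho_i^{l\cdot y}(k)=h$ and
$\rho_m^{k\cdot y}(l)=hh'h^{-1}$. Therefore
\[
k\cdot(l\cdot y)=(\Ad(hh')x,z)=l\cdot(k\cdot y).
\]
For $m=i$ we have $hh'=\rho_i^y(kl)$, so $Z_i$ acts. For $m>i$, the equation
says that the actions of $Z_i$ and $Z_m$ commute. Applying
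$k_{n-1},\dots,k_1$ in this order gives \eqref{eq:action}, which is a
morphism by \eqref{eq:rho}.
\end{proof}

\subsection{Lift of the Gelfand-Zeitlin fields}

For $a\in R_i$ with $i<n$, let $\eta_a$ be the corresponding fundamental
vector field on $\ghat$. These fields span an abelian Lie algebra
$\hat\fa$. Since $\rho_i^y$ is linear, differentiating \eqref{eq:action} at
the identity gives
\begin{equation}\label{eq:eta}
\eta_a(y)=([\rho_i^y(a),x],\,0).
\end{equation}

\begin{thm}\label{thm:lift}
Every field in $\fa$ is tangent to $\XD$ and lifts uniquely to $\ghat$. On
each fiber of $\kappa$, the space of these lifts coincides with $\hat\fa$. In
particular, $\mu_*\hat\fa=\fa$ at every point. The flow of the lift of
$\xi_{i,j}$ is $s\mapsto\exp(sjJ_i(z)^{j-1})\cdot y$.
\end{thm}

\begin{proof}
Fix $z$, and let $a=jJ_i(z)^{j-1}$. For all $y\in\kappa^{-1}(z)$ we have
$\rho_i^y(a)=jx_i^{j-1}$, so $\mu_*\eta_a(y)=\xi_{i,j}(x)$ by \eqref{eq:xi}
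and \eqref{eq:eta}. As $z$ is arbitrary and $\mu$ is surjective and \'etale,
$\xi_{i,j}$ is tangent to $\XD$ and has a unique lift. This lift equals
$\eta_a$ along $\kappa^{-1}(z)$, which gives its flow. Finally, the elements
$jJ_i(z)^{j-1}$ with $1\le j\le i<n$ form a basis of the Lie algebra
$R_1\oplus\dots\oplus R_{n-1}$ of $\ZD$.
\end{proof}

\begin{rem}
If $x_i=\Ad(g_i)J_i(z)$, then $\rho_i^y(k)=g_ikg_i^{-1}$. Hence
\eqref{eq:action} is the action of \cite[Section 5.4]{CE1}, and $\hat\fa$ is
the Lie algebra of the same name there. In that paper, the fields in
$\hat\fa$ arise as Hamiltonian fields on an ambient Poisson variety. Such a
description is also immediate here. Give $\fg\times\zD$ the product of the
Lie-Poisson structure and the zero structure. By \eqref{eq:rho} and
\eqref{eq:eta}, the Hamiltonian field of the regular function
$\sum_j c_j(a,z)f_{i,j}(x)/j$ restricts to $\eta_a$ on $\ghat$.
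\end{rem}

\subsection{Freeness and the orbits of $\ZD$}

\begin{thm}\label{thm:orbits}
The action of $\ZD$ on $\ghat$ is free. For $z\in\zD$, the fiber
$\kappa^{-1}(z)$ consists of $2^{j_1+\dots+j_{n-1}}$ orbits, and these are
its irreducible components.
\end{thm}

\begin{proof}
Let $F_m$ be the set of strongly regular elements $w$ of $\fg_m$ with
$\chi(w_i)=\chi(z_i)$ for $i\le m$. Then $F_1$ is a point, and
$F_n\cong\kappa^{-1}(z)$. Proposition \ref{prop:action}, applied to $\fg_m$,
gives an action of $H_m=Z_1\times\dots\times Z_{m-1}$ on $F_m$. We show by
induction that it is free with $2^{j_1+\dots+j_{m-1}}$ orbits.

By Lemma \ref{lem:sreg}, taking the cutoff defines a map
$\tau:F_{m+1}\to F_m$ with $\tau^{-1}(w)=S(w,\chi(z_{m+1}))$. By
\eqref{eq:newcut},
\[
\tau((k,l)\cdot x)=k\cdot\tau(x)\qquad
\text{for }(k,l)\in H_m\times Z_m=H_{m+1}.
\]
The factor $Z_m$ acts on $\tau^{-1}(w)$ by conjugation, through the
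isomorphism $Z_m\to\C[w]^\times$ of \eqref{eq:rho}, which depends only on $w$
and $z_m$. By Lemma \ref{lem:border}, this action is free with $2^{j_m}$
orbits. If $(k,l)$ carries a point of $\tau^{-1}(w)$ into $\tau^{-1}(w)$,
then $k$ fixes $w$, so $k=1$ by induction. Hence $H_{m+1}$ acts freely, and
its orbits over $H_m\cdot w$ correspond bijectively to the $Z_m$-orbits in
$\tau^{-1}(w)$. This completes the induction.

The orbits in $\kappa^{-1}(z)$ are irreducible because $\ZD$ is connected.
They are closed because they all have the same dimension. Being disjoint and
finite in number, they are the irreducible components.
\end{proof}

\begin{rem}
As in \cite{CE1}, the identification of $\fa$ with $\hat\fa$ varies with the
fiber of $\kappa$. This cannot be avoided. Suppose that $n\ge3$ and that
$D_2$ is the regular semisimple class. The time one flow of the lift of
$\xi_{2,2}$ acts on $\kappa^{-1}(z)$ by $\exp(2z_2)$, so it is the identity
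on some fibers but not on all. No element of a freely acting group behaves in
this way.
\end{rem}

\subsection{Irreducibility of $\ghat$ and $\XD$}

\begin{thm}\label{thm:irr}
Both $\ghat$ and $\XD$ are irreducible, and hence connected.
\end{thm}

\begin{proof}
By Theorem \ref{thm:orbits}, $\ghat$ is nonempty. Let $U$ and $V$ be nonempty
open subsets of it. The smooth morphism $\kappa$ is open and $\zD$ is
irreducible, so $\kappa(U)\cap\kappa(V)$ contains a point $z$ of the nonempty
open set where all $j_i$ vanish. By Theorem \ref{thm:orbits}, the fiber
$\kappa^{-1}(z)$ is irreducible. It meets both $U$ and $V$, so
$U\cap V\ne\emptyset$. Thus $\ghat$ is irreducible, and so is its image
$\XD$.
\end{proof}

\end{document}
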